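\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Sb}{{\mathbb{S}}}
\newcommand{\Oc}{{\mathcal{O}}}
\newcommand{\Rc}{{\mathcal{R}}}
\newcommand{\Hc}{{\mathcal{H}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\ab}{{\mathbf{a}}}
\newcommand{\qb}{{\mathbf{q}}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Sym}{{\mathrm{Sym}}}

\numberwithin{equation}{section}

\begin{document}

\title{The Shape of the Betti Table of a Triple Segre Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the nonzero graded Betti numbers of the Segre embedding of
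$\P^a\times\P^b\times\P^c$, $a\ge b\ge c$, in characteristic $0$.  The
answer is complete when $b\ge 2c$.  In every format, one end of each
row is found exactly, and the other is found exactly or up to an
explicit term of lower order.  This determines the limit shape of the
table.  For $(\P^a)^3$, row $q=xa$ with $1\le x\le2$ begins at
$a^3\min\{x-1,x^3/8\}+O(a^2)$, so the shape has a corner at
$x=\sqrt5-1$.
\end{abstract}


\maketitle

\section{Introduction}

Fix integers $a\ge b\ge c\ge1$, and let $R$ be the homogeneous
coordinate ring of the Segre embedding
\[
  \nu : X=\P^a\times\P^b\times\P^c\longrightarrow\P(W)
\]
over a field of characteristic $0$.  The codimension of $X$ is
$e=abc+ab+ac+bc$.  Row $q$ of the \emph{Betti table} of $X$ lists the
dimensions of the spaces
\[
  K_{p,q}=\mathrm{Tor}_p^{\Sym\,W}(R,R_0)_{p+q},\qquad 0\le p\le e,
\]
and apart from $K_{0,0}$ only the rows $1\le q\le b+c$ occur.  These
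spaces form the homology of the lowest cohomological level of the Tate
resolution of $\nu_*\Oc_X$ \cite{EFS}.  They are therefore the part of
that resolution which must be supplied by its diagonal maps.  For a
product of two projective spaces, Cox and Materov \cite{CM} identified
the diagonal maps with toric Jacobians and Sylvester forms, and the
spaces $K_{p,q}$ have been known since Lascoux \cite{Lascoux}.

With three factors, even the set of pairs $(p,q)$ with $K_{p,q}\ne0$
has been unknown.  Rubei \cite{Rubei} proved that Segre varieties
satisfy property $N_3$, and Snowden \cite{Snowden} proved finiteness
theorems for fixed $p$.  The results of Ein and Lazarsfeld \cite{EL}
and Park \cite{Park} describe Betti tables when the variety is fixed
and the embedding becomes very positive, so they do not apply here.
The closest earlier work is that of Oeding, Raicu and Sam \cite{ORS}.
They bounded the beginning of each row from below for every Segre
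variety, and showed that the bound is attained for products of
projective lines.

In this paper we treat both ends of every row for three factors.  We
give explicit numbers $\alpha(q)$ and $\gamma(q)$, see
\eqref{alphadef} and \eqref{gammadef}, such that $K_{p,q}\ne0$ for
$\alpha(q)\le p\le e-\gamma(q)$.  The vanishing outside this interval
depends on the position of the row:
\begin{align*}
  &\text{Type 1:}\ \ c\le q\le b\ \text{ or }\ q\ge2c\\
  &\text{Type 2:}\ \ b<q<2c\\
  &\text{Type 3:}\ \ q<c.
\end{align*}
A row of Type 1 has no other nonzero entry.  Any other nonzero entry
in a row of Type 2 has $q^3/8\le p<\alpha(q)$, and in a row of Type 3
it has $(a-\frac q2)(b-\frac q2)(c-\frac q2)\le e-p<\gamma(q)$.  These
windows are often empty, and their length is always less than $4e/c$.
When $b\ge2c$ we show that they contain no nonzero entry.

For $X=(\P^a)^3$ the outcome is that row $q$ runs from
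$a^3\varphi(q/a)$ to $a^3(1-\varphi(2-q/a))$, up to $O(a^2)$, where
\begin{equation}
\label{phidef}
  \varphi(x)=\begin{cases}
  0 & 0\le x\le1\\
  x-1 & 1\le x\le\sqrt5-1\\
  x^3/8 & \sqrt5-1\le x\le2.
  \end{cases}
\end{equation}
Moreover, for $0\le k\le(\sqrt5-2)a-4$, row $a+k$ begins exactly at
$p=(k+1)a^2+k(a+k)$.  In comparison, the spectral sequence method of
\cite{ORS} gives $(x-1)^2$ in place of $\varphi(x)$ for $x\ge1$ (see
Remark~\ref{compare}).

The new vanishing comes from a descent.  A harmonic representative of
a syzygy shows that one of the three Young diagrams attached to it has
a long first row.  Passing to a hyperplane in the corresponding factor
lowers $p$ by the length of that row.  If the factors are chosen in
the right order, then the descent can only stop early at a cost that
matches a known syzygy.  The use of Laplacians in this subject goes
back to Friedman and Hanlon \cite{FH}.  Raicu \cite{Raicu} applied
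them to the linear syzygies of certain line bundles on Segre
varieties, and our inequality is also in the spirit of Garland's
method \cite{Garland}.

Section~2 collects the tools we need, namely duality and a spectral
sequence.  Section~3 constructs the nonzero syzygies.  Section~4
carries out the descent and proves the main result,
Theorem~\ref{main}.

\section{Basic Definitions and Properties of Koszul Homology}

\subsection{Multigraded Koszul complexes}
All complexes below are defined over $\mathbb{Q}$, so we may work over
$\C$.  Let $\ab=(a_1,a_2,a_3)$ be a triple of nonnegative integers,
let $V_l$ be a vector space of dimension $a_l+1$, and put
\[
  S=\Sym\,V_1\otimes\Sym\,V_2\otimes\Sym\,V_3,\qquad
  W=V_1\otimes V_2\otimes V_3.
\]
Write $\one=(1,1,1)$, and let $\varepsilon_1,\varepsilon_2,
\varepsilon_3$ be the standard basis of $\Z^3$.  For $m\in\Z^3$, we
denote by $H_p(m)=H_p(\ab;m)$ the homology of the Koszul complex
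\[
  \bw^{p+1}W\otimes S_{m-\one}\longrightarrow
  \bw^{p}W\otimes S_{m}\longrightarrow
  \bw^{p-1}W\otimes S_{m+\one}.
\]
Thus $K_{p,q}=H_p(q,q,q)$.  The same notation will be used for one or
two factors.  If $\ab'\le\ab$ in each coordinate, then $H_p(\ab';m)$
is a direct summand of $H_p(\ab;m)$, since the construction is
functorial in the $V_l$.

The parts of a partition are numbered from zero, so its first row has
length $\lambda_0$.  We say that a triple of partitions
$\lambda=(\lambda^1,\lambda^2,\lambda^3)$ \emph{occurs} in $H_p(m)$ if
$\Sb_{\lambda^1}V_1\otimes\Sb_{\lambda^2}V_2\otimes\Sb_{\lambda^3}V_3$
is a nonzero summand.  Whenever $j,k,l$ appear together as subscripts,
$\{j,k,l\}=\{1,2,3\}$.  We attach to $m$ the quantities
\begin{equation}
\label{xfdef}
  x_l=\tfrac12(m_j+m_k-m_l),\qquad
  f_l(i)=(i+1)(m_j-i)(m_k-i)+i\,m_l.
\end{equation}
Note that $m_l=x_j+x_k$.  Finally, set
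$e(\ab)=a_1a_2a_3+a_1a_2+a_1a_3+a_2a_3$.

\subsection{Tate resolutions and duality}
The following is a case of Green's duality theorem \cite{Green}.

\begin{lemma}
\label{duality}
Assume that all $a_l\ge1$ and that $m_1\le m_2\le m_3\le m_1+a_1$.
Define $m^\vee$ by $m^\vee_l=a_j+a_k-m_l$.  Then
$H_p(m)^*\simeq H_{e(\ab)-p}(m^\vee)$.
\end{lemma}

\begin{proof}
Let $n=a_1+a_2+a_3$.  Suppose that $\Oc(m+t\one)$ has nonzero
cohomology on $\P^{a_1}\times\P^{a_2}\times\P^{a_3}$.  Then either
$m_1+t\ge0$ and all three degrees are nonnegative, or
$m_1+t\le-a_1-1$ and all three are negative.  So the Tate resolution
of $\nu_*\Oc(m)$ has only the cohomological levels $0$ and $n$.  By
\cite{EFS} it is exact, level $0$ is a subcomplex, and the
differential on each level is the Koszul differential.  Hence the
diagonal maps identify $H_p(m)$ with the homology of level $n$ at
$\bw^{p+n+1}W\otimes H^n(\Oc(m-(n+1)\one))$.  By Serre duality, this
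term is dual to $\bw^{e(\ab)-p}W\otimes S_{m^\vee}$, compatibly with
the differentials.
\end{proof}

\subsection{Adding a factor}
We next compare a product with the product obtained by omitting its
last factor.  Let $V$ be the vector space of that factor, with
$\dim V=r+1$, and use primes for objects attached to the other
factors.  Thus $W=W'\otimes V$, and a degree is written $m=(m',d)$.
For $\lambda=(\lambda_0,\dots,\lambda_r)$ and $0\le i\le r$, put
\[
  \mu(i)=(\lambda_0+1,\dots,\lambda_{i-1}+1,\lambda_{i+1},\dots,
  \lambda_r),\qquad F_i=\Sb_{\mu(i)^T}W',
\]
where $T$ denotes the conjugate partition.  We have $F_i\ne0$ if
$\lambda_0<\dim W'$, and for $i\ge1$ this condition is also necessary.
Set
\[
  E_i(m)=F_i\otimes H'_{\lambda_i-d}(m'-i\one).
\]
The next lemma is a form of the geometric technique used in
\cite{ORS}.

\begin{lemma}
\label{spectral}
Assume that some entry of $m'$ is at most $d$, and let
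$|\lambda|=p+d$.  If $\Sb_\lambda V$ occurs in $H_p(m)$, then
$E_i(m)\ne0$ for some $i$.  Conversely, it occurs if there is an $i$
with
\[
  E_i(m)\ne0,\qquad E_{h}(m-\one)=0\ \text{ for }h<i,\qquad
  E_{h}(m+\one)=0\ \text{ for }h>i.
\]
\end{lemma}

\begin{proof}
On $\P(V)=\mathrm{Proj}\,\Sym\,V$, consider the Koszul complex whose
term in degree $t$ is
\begin{equation}
\label{sheafcx}
  \bw^{p-t}W\otimes S'_{m'+t\one}\otimes\Oc(d+t).
\end{equation}
By hypothesis the terms with $d+t<0$ are zero.  Hence its
hypercohomology in degree $t$ is $H_{p-t}(m+t\one)$.

Let $\Rc$ be the kernel of $V\otimes\Oc\to\Oc(1)$.  The differential
kills $W'\otimes\Rc$, so the wedges with at least $g$ factors from
$W'\otimes\Rc$ form a subcomplex.  The $g$th graded piece of this
filtration is the tensor product of $\bw^g(W'\otimes\Rc)\otimes
\Oc(\ell)$, where $\ell=p+d-g$, with the Koszul complex whose terms
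are $\bw^{p-t-g}W'\otimes S'_{m'+t\one}$.

By the Cauchy formula, $\bw^g(W'\otimes\Rc)=\bigoplus_{|\mu|=g}
\Sb_{\mu^T}W'\otimes\Sb_\mu\Rc$.  By Bott's theorem
\cite[Chapter~4]{Weyman}, $H^i(\Sb_\mu\Rc\otimes\Oc(\ell))$ is zero or
irreducible, and it equals $\Sb_\lambda V$ exactly when $\mu=\mu(i)$
and $\ell=\lambda_i-i$.  So the multiplicity space of $\Sb_\lambda V$
on the first page of the spectral sequence is $\bigoplus_i
E_i(m+t\one)$ in total degree $t$.  The differentials increase $g$,
hence decrease $\ell$, hence increase $i$.  Both assertions follow.
\end{proof}

For two factors we recover a known result \cite{Lascoux,FH,RR}.

\begin{lemma}
\label{two}
Consider $\P^{a_1}\times\P^{a_2}$, and let $0\le m_1\le m_2$.
\begin{enumerate}
\item If $H_p(m_1,m_2)\ne0$, then $p\ge m_1m_2$ and $m_1\le a_2$.  If
moreover $m_1\ge1$, then $m_2\le a_1$.
\item If $m_1\le a_2$ and $m_2\le a_1$, then $H_p(m_1,m_2)\ne0$ if and
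only if
\[
  m_1m_2\le p\le a_1a_2-(a_2-m_1)(a_1-m_2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{spectral} with $V=V_2$ and $W'=V_1$.  For one factor,
$H'_p(n)=0$ unless $p=n=0$.  So $E_i(m+t\one)\ne0$ requires $i=m_1+t$
and $\lambda_i-i=m_2-m_1$, and for given $\lambda$ this holds for at
most one pair $(i,t)$.  Therefore $\Sb_\lambda V_2$ occurs in
$H_p(m)$, where $p=|\lambda|-m_2$, if and only if $m_1\le a_2$,
$\lambda_{m_1}=m_2$ and $F_{m_1}\ne0$.  This gives (1).  Under the
hypotheses of (2), these partitions are those with $\lambda_{m_1}=m_2$
and $\lambda_0\le a_1$.  For them, $p$ takes all values from $m_1m_2$
to $m_1a_1+(a_2-m_1)m_2$, which is the stated range.
\end{proof}

\section{Syzygies for Segre Embeddings of $\P^a\times\P^b\times\P^c$}

In this section $\ab=(a,b,c)$ with $a\ge b\ge c\ge1$, and we write
$f=f_3$.

\subsection{Ordered degrees}
Call a degree $m$ \emph{ordered} if
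\[
  0\le m_1\le b+c,\qquad 0\le m_2-m_1\le a-b,\qquad
  0\le m_3-m_2\le b-c.
\]
In that case
\begin{equation}
\label{ordering}
  x_1\ge x_2\ge x_3,\qquad a-x_1\ge b-x_2\ge c-x_3.
\end{equation}
Put $i_0=\max\{0,m_1-b\}$, and call an integer $i$ \emph{admissible}
if
\[
  i_0\le i\le\min\big\{c,\max\{0,x_3\}\big\}.
\]
Since $2x_3\ge m_1-(b-c)\ge2(m_1-b)$, the integer $i_0$ is admissible.
Define
\[
  P(m)=\min\{f(i): i\ \text{admissible}\}.
\]

For $1\le q\le b+c$, both of the degrees
\[
  \qb=(q,q,q),\qquad \qb^\vee=(b+c-q,\ a+c-q,\ a+b-q)
\]
are ordered, and Lemma~\ref{duality} gives
\begin{equation}
\label{kdual}
  K_{p,q}=H_p(\qb)\simeq H_{e-p}(\qb^\vee)^*.
\end{equation}
For $\qb$ we have $x=(\frac q2,\frac q2,\frac q2)$ and
$i_0=\max\{0,q-b\}$.  For $\qb^\vee$ we have
$x=(a-\frac q2,b-\frac q2,c-\frac q2)$ and $i_0=\max\{0,c-q\}$.  We
set $\alpha(q)=P(\qb)$ and $\gamma(q)=P(\qb^\vee)$.  Explicitly, with
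$i$ and $j$ running over integers,
\begin{align}
\label{alphadef}
  \alpha(q)&=\min_{\max\{0,q-b\}\le i\le\min\{c,q/2\}}
  \big((i+1)(q-i)^2+iq\big),\\
\label{gammadef}
  \gamma(q)&=\min_{\min\{c,q/2\}\le j\le\min\{c,q\}}
  \big((c-j+1)(a-q+j)(b-q+j)\\[-6pt]
  &\hspace{150pt}+(c-j)(a+b-q)\big).\notag
\end{align}

We begin with the vanishing that the spectral sequence gives by
itself.  For $m=\qb$, this is the argument of \cite{ORS}.

\begin{lemma}
\label{easybound}
Let $m$ be ordered and $H_p(m)\ne0$.  Then $p\ge f(i)$ for some
integer $i$ with $i_0\le i\le\min\{c,m_1\}$.  If $x_3\ge c$ or
$i_0=0$, then $p\ge P(m)$.  When $i_0=0$ we have $P(m)=m_1m_2$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{spectral} and~\ref{two}, there are a partition
$\lambda$ of $p+m_3$ and an index $0\le i\le c$ with $0\le m_1-i\le b$
and $\lambda_i\ge m_3+(m_1-i)(m_2-i)$.  Hence
$p\ge(i+1)\lambda_i-m_3\ge f(i)$.  If $x_3\ge c$, then $i$ is
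admissible.  The assertions for $i_0=0$ follow from
\begin{equation}
\label{fdiff}
  f(i)-m_1m_2=i\big((m_1-i)(m_2-i-1)+m_3-m_2\big)\ge0
  \qquad(0\le i\le m_1).\qedhere
\end{equation}
\end{proof}

\subsection{The ends of a row}
The syzygies near the two ends of a row come from smaller products.
For $m=\qb$ they lie in the last rows of smaller Segre varieties;
compare the nonvanishing results of \cite{ORS}, which are proved with
explicit cycles by the method of \cite{EEL}.

\begin{lemma}
\label{ends}
Let $m$ be ordered with $i_0>0$.  Then $H_p(m)\ne0$ whenever
$P(m)\le p\le e(a,b,i_0)$.
\end{lemma}

\begin{proof}
Let $r$ be admissible, and put $u=m_1-r$ and $v=m_2-r$.  The
inequalities $i_0\le r\le x_3$ give
\[
  1\le r\le u\le b,\qquad u\le v\le a,\qquad m_3\le u+v.
\]
First apply Lemma~\ref{spectral} to $\P^v\times\P^u\times\P^r$ and the
partition with $r+1$ parts equal to $m_3+uv$.  Here
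$\lambda_0<(u+1)(v+1)=\dim W'$, so $E_r(m)=F_r\otimes H'_{uv}(u,v)$ is
nonzero by Lemma~\ref{two}.  The same lemma shows that
$H'_{uv+1}(u+t,v+t)=0$ for all $t\ge0$, so $E_h(m-\one)=0$ for $h<r$.
Hence $H_{f(r)}((v,u,r);m)\ne0$.

It follows that $H_{f(r)}((a,u,r);m)\ne0$.  Lemma~\ref{duality}
applies to the dimensions $(a,u,r)$, and the dual degree has first
entry $u+r-m_1=0$.  In such a degree there are no boundaries, so the
homology is the space of cycles.  Contraction with $W^*$ takes cycles
to cycles, and a nonzero cycle of positive exterior degree has a
nonzero contraction.  So the homological degrees in which the dual
homology is nonzero form an interval starting at $0$.  Dualizing back
and passing to $(a,b,c)$, we obtain
\begin{equation}
\label{toprow}
  H_p(m)\ne0\quad\text{for}\quad f(r)\le p\le e(a,u,r).
\end{equation}

If $r>i_0$, then $v+1\le a$, and therefore
\begin{align*}
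  f(r-1)&=r(u+1)(v+1)+(r-1)m_3\\
  &\le r(u+1)a+(r-1)(a+u)\le r(u+1)a+au+ru=e(a,u,r).
\end{align*}
Given $p$ as in the lemma, let $r$ be the least admissible integer
with $f(r)\le p$.  If $r=i_0$, then $u=b$ and \eqref{toprow} applies.
Otherwise $p<f(r-1)\le e(a,u,r)$, and \eqref{toprow} applies again.
\end{proof}

\subsection{The middle of a row}

\begin{lemma}
\label{middle}
If $1\le q\le b+c$ and $\alpha(q)\le p\le e-\gamma(q)$, then
$K_{p,q}\ne0$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{spectral} with $m=\qb$.  Put
$M=ab+a+b=\dim W'-1$ and $B(s)=s(a+b-s)$.  By Lemma~\ref{two},
$H'_{n}(s,s)\ne0$ if and only if $0\le s\le b$ and $s^2\le n\le B(s)$.
In this range $B$ is increasing and $q+B(s)\le q+ab\le M$.

Let $\max\{0,q-b\}\le i\le\min\{c,q\}$ and $s=q-i$.  Let
$\mathcal{P}_i$ be the set of sequences $(\lambda_0,\dots,\lambda_c)$
with $\lambda_h=M$ for $h\le i-2$, with $\lambda_h=0$ for $h\ge i+2$,
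and with
\[
  M\ \ge\ \lambda_{i-1}\ \ge\ q+B(s)\ \ge\ \lambda_i\ \ge\ q+s^2\
  \ge\ \lambda_{i+1}\ \ge\ 0.
\]
Entries whose index lies outside $[0,c]$ are ignored.  These sequences
are partitions, and $E_i(\qb)\ne0$ for each of them.  The second
factors of the neighboring terms $E_h(\qb\mp\one)$ are
\[
  H'_{\lambda_h-q+1}(q-1-h,q-1-h)\quad\text{and}\quad
  H'_{\lambda_h-q-1}(q+1-h,q+1-h).
\]
The first vanishes for $h=i-1$ since $\lambda_h-q+1>B(s)$, and for
$h\le i-2$ since $M-q+1>ab$.  The second vanishes for $h=i+1$ since
$\lambda_h-q-1<s^2$, and for $h\ge i+2$ since its homological degree
is negative.  Thus $K_{|\lambda|-q,q}\ne0$ for all
$\lambda\in\mathcal{P}_i$.

The sizes of the members of $\mathcal{P}_i$ form an interval.  When
$\mathcal{P}_{i+1}$ is defined, it shares with $\mathcal{P}_i$ the
partition $(M^i,\,q+B(s),\,q+(s-1)^2)$.  So the values $|\lambda|-q$,
over all $i$, form a single interval $J$.

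If $q\le b$, then $J$ contains $q^2=\alpha(q)$.  If $q>b$, the
smallest member of $\mathcal{P}_{q-b}$ gives the value
\[
  (q-b-1)M+q+ab+b^2\ \le\ (q-b)M+ab\ =\ e(a,b,q-b),
\]
and Lemma~\ref{ends} for $\qb$ covers all $p$ from $\alpha(q)$ up to
$e(a,b,q-b)$.

If $q\ge c$, then $J$ contains
\[
  cM+B(q-c)=e-(a+c-q)(b+c-q),
\]
which equals $e-\gamma(q)$ by Lemma~\ref{easybound}.  If $q<c$, then
$J$ contains $qM=e-e(a,b,c-q)$.  In this case Lemma~\ref{ends} for
$\qb^\vee$, together with \eqref{kdual}, covers all $p$ from $qM$ up
to $e-\gamma(q)$.
\end{proof}

\section{Vanishing of Syzygies for Segre Embeddings of
$\P^a\times\P^b\times\P^c$}

Until Section~\ref{mainsec}, the dimensions $a_l\ge0$ and the entries
of $m$ may be in any order.

\subsection{Harmonic cycles}

\begin{lemma}
\label{harmonic}
Suppose that all $m_l\ge1$ and that $\lambda$ occurs in $H_p(m)$.
Then
\[
  m_1m_2m_3\ \le\ 2p+\sum_{l=1}^3m_l(\lambda^l_0-m_l).
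\]
\end{lemma}

\begin{proof}
Choose Hermitian metrics on the $V_l$, and consider
$\bigotimes_lV_l^{\otimes(p+m_l)}$.  Write $(s\ t)_l$ for the
transposition of the slots $s$ and $t$ in the $l$th tensor power.  We
identify $C=\bw^pW\otimes S_m$ with the subspace of tensors that are
alternating under simultaneous permutations of the first $p$ slots
and, for each $l$, symmetric in the last $m_l$ slots.  The two
adjacent terms of the Koszul complex are subspaces of the same space.
Up to nonzero scalars, the differentials and their adjoints are the
orthogonal projections from one of these subspaces to the next.

Since $H_0(m)=0$, we have $p\ge1$.  Let
\[
  \tau_l=\sum_{t>p}(p\ t)_l,\qquad \pi_l=1+\tau_l.
\]
On the tensors that are symmetric in the last $m_l$ slots for each
$l$, the operators $\pi_l$ commute, and $\pi_l/(m_l+1)$ is the
orthogonal projection that symmetrizes slot $p$ with those slots.  The
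differential on $C$ is a multiple of $\pi_1\pi_2\pi_3$.

Choose a unit vector $\omega$ in the $\lambda$-isotypic component of
$C$ that is a cycle and is orthogonal to the boundaries.  Then
\[
  \pi_1\pi_2\pi_3\,\omega=0,\qquad
  \omega=\sum_{s=1}^p(s\ \,p{+}1)_1(s\ \,p{+}1)_2(s\ \,p{+}1)_3\,\omega,
\]
where the second equation says that the alternation of $\omega$ over
the first $p+1$ slots is zero.  Write $\langle A\rangle=\langle
A\omega,\omega\rangle$.  By the symmetries of $\omega$, the second
equation gives
\[
  m_1m_2m_3=p\,\langle\tau_1\tau_2\tau_3\rangle.
\]
Now
\begin{equation}
\label{threeid}
  \tau_1\tau_2\tau_3=\pi_1\pi_2\pi_3
  -(\pi_1\pi_2+\pi_1\pi_3+\pi_2\pi_3)+\tau_1+\tau_2+\tau_3+2,
\end{equation}
and $\langle\pi_j\pi_k\rangle\ge0$.  Hence
$m_1m_2m_3\le2p+\sum_lp\langle\tau_l\rangle$.

It remains to bound $p\langle\tau_l\rangle$.  Let $n=p+m_l$ and
$Y=\sum_{s<n}(s\ n)_l$.  By Schur--Weyl duality, $\omega$ is isotypic
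of type $\lambda^l$ for the $l$th symmetric group.  On that component,
the eigenvalues of the Jucys--Murphy element $Y$ are contents of boxes
of $\lambda^l$ \cite{OV}, so they are at most $\lambda^l_0-1$.  On the
other hand, the symmetries of $\omega$ give
$\langle Y\rangle=p\langle\tau_l\rangle/m_l+m_l-1$.  Thus
$p\langle\tau_l\rangle\le m_l(\lambda_0^l-m_l)$.
\end{proof}

\begin{lemma}
\label{long}
Suppose that the numbers $x_l$ attached to $m$ are positive, and that
$\lambda$ occurs in $H_p(n)$ for some $n\ge m$.  If $p<x_1x_2x_3$,
then $\lambda^l_0\ge x_jx_k$ for some $l$.
\end{lemma}

\begin{proof}
Lemma~\ref{harmonic} gives
$1\le2p/(n_1n_2n_3)+\sum_l\lambda_0^l/(n_jn_k)$.  This remains true
when $n$ is replaced by $m$, so
$m_1m_2m_3\le2p+\sum_lm_l\lambda^l_0$.  Now compare with the identity
$m_1m_2m_3=2x_1x_2x_3+\sum_lm_lx_jx_k$.
\end{proof}

\subsection{Passing to a hyperplane}

\begin{lemma}
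\label{hyperplane}
Suppose that all entries of $m$ are positive and that $\lambda$ occurs
in $H_p(\ab;m)$.  For each $l$, at least one of the following holds.
\begin{enumerate}
\item We have $a_l\ge1$, and there is an $r\ge0$ such that some triple
$\mu$ with $\mu^h_0\le\lambda^h_0$ for $h=1,2,3$ occurs in
\[
  H_{p-\lambda^l_0-r}(\ab-\varepsilon_l;\
  m-\varepsilon_j-\varepsilon_k+r\varepsilon_l).
\]
\item We have $m_j\le a_k$, $m_k\le a_j$, $p\ge m_jm_k$ and
$\lambda^l_0\ge m_jm_k+m_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $l=3$.  Let $\omega\in H_p(m)$ be a highest weight vector
of weight $\lambda$.  Write $V_3=\C y\oplus U$, where $y$ is the first
basis vector and $U$ is spanned by the others, and put
$W'=V_1\otimes V_2$.  By \emph{$y$-weight} we mean weight under the
group that scales $y$ and fixes $U$.  The $y$-weight of $\omega$ is
$\lambda^3_0$, and this is the largest $y$-weight in the
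representation generated by $\omega$.

\emph{Case 1: $y^r\omega\ne0$ and $y^{r+1}\omega=0$ for some $r\ge0$.}
Put $n=(m_1-1,m_2-1,m_3+r)$.  The exact sequence
$0\to S\xrightarrow{\,y\,}S\to S/yS\to0$ shows that $y^r\omega$ is in
the image of a connecting map.  Since $yW'\subset W$ acts as zero on
$S/yS$, this map has the form
\[
  {\textstyle\bigoplus_g}\,\bw^g(yW')\otimes
  H_{p+1-g}(\ab-\varepsilon_3;n)\longrightarrow H_p(m+r\varepsilon_3).
\]
If $U=0$, then $(S/yS)_n=0$ and the source would vanish.  So
$a_3\ge1$.

The connecting map lowers the $y$-weight by one, and it is equivariant
for $G=\GL(V_1)\times\GL(V_2)\times\GL(U)$.  Hence $y^r\omega$ comes
from the summand with $g=\lambda^3_0+r+1$.  It generates an
irreducible $G$-module of type $(\lambda^1,\lambda^2,\bar\lambda^3)$,
where $\bar\lambda^3$ is $\lambda^3$ without its first row.  So some
$\mu$ occurring in $H_{p+1-g}(\ab-\varepsilon_3;n)$ yields this type
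after tensoring with $\bw^gW'$.  Then $\mu^3=\bar\lambda^3$, and the
Littlewood--Richardson rule gives $\mu^1\subseteq\lambda^1$ and
$\mu^2\subseteq\lambda^2$.  This proves (1).

\emph{Case 2: $y^r\omega\ne0$ for all $r$.}
Let $\Hc$ be the cohomology sheaf in degree $0$ of the complex
\eqref{sheafcx} on $\P(V_3)$.  Its space of sections over the affine
open set $y\ne0$ is $\varinjlim_rH_p(m+r\varepsilon_3)$, so $\omega$
defines a nonzero section of $\Hc$.  The complex is
$\GL(V_3)$-equivariant, so its maps have constant rank.  Thus $\Hc$ is
a homogeneous vector bundle, and its fibers are the cohomology spaces
of the fibers of the complex.  Some translate of $\omega$ is therefore
nonzero in the fiber at the point where $U$ vanishes.  That fiber is
\[
  {\textstyle\bigoplus_{g\le p}}\,\bw^{p-g}(W'\otimes U)\otimes
  H'_g(m_1,m_2),
\]
and the $g$th summand has $y$-weight $g+m_3$.  So $H'_g(m_1,m_2)\ne0$
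for some $g$ with $g\le p$ and $g+m_3\le\lambda^3_0$.  Now (2) follows
from Lemma~\ref{two}(1), after interchanging the first two factors if
necessary.
\end{proof}

\subsection{The descent}
Alternative (1) of Lemma~\ref{hyperplane} lowers $x_l$ by one.  If
$\lambda_0^l\ge x_jx_k$, it lowers $p$ at least as much as it lowers
$x_1x_2x_3$.  The difficulty is that alternative (2) may end the
process too soon.  We control this by always removing the longest of
the eligible rows.

\begin{lemma}
\label{descent}
Suppose that the numbers $x_l$ attached to $m$ are positive, that
$H_p(\ab;m)\ne0$, and that $p<x_1x_2x_3$.  Then there are an index $l$
and an integer $T$ with
\[
  \max\{0,\,m_j-a_k,\,m_k-a_j\}\le T<x_l\qquad\text{and}\qquad
  p\ge f_l(T).
\]
\end{lemma}

\begin{proof}
We construct a sequence of states indexed by $t=0,1,\dots$.  The state
at time $t$ consists of a vector $u(t)\in\Z_{\ge0}^3$ with entries
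summing to $t$, an integer $p_t$, and a triple of partitions
$\lambda(t)$.  Putting
\[
  x_l(t)=x_l-u_l(t),\qquad m_l(t)=x_j(t)+x_k(t),
\]
we require the following:
\begin{itemize}
\item $\lambda(t)$ occurs in $H_{p_t}(\ab-u(t);n)$ for some
$n\ge m(t)$.
\item All $x_l(t)$ are positive, and $p_t<x_1(t)x_2(t)x_3(t)$.
\end{itemize}
Start with $u(0)=0$, $p_0=p$, and any $\lambda(0)$ occurring in
$H_p(\ab;m)$.

Call $l$ \emph{eligible} at time $t$ if
$\lambda^l_0(t)\ge x_j(t)x_k(t)$.  By Lemma~\ref{long}, some index is
eligible.  Choose an eligible $l$ for which $\lambda^l_0(t)$ is
largest, and apply Lemma~\ref{hyperplane} to this $l$.  If alternative
(1) holds, it gives the next state, with
$u(t+1)=u(t)+\varepsilon_l$ and $p_{t+1}\le p_t-\lambda^l_0(t)$.
Indeed,
\[
  0\le p_{t+1}<(x_l(t)-1)\,x_j(t)\,x_k(t),
\]
which also shows that $x_l(t+1)>0$.  Since the dimensions decrease,
there is a time $T$ at which (1) fails, so that (2) holds.  After
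relabeling, assume that the index chosen at time $T$ is $3$, and put
\[
  L=m_1(T)m_2(T)+m_3(T).
\]
First rows do not grow during the process.  So alternative (2) gives
\[
  \lambda^3_0(t)\ge L\quad(0\le t\le T),\qquad p_T\ge m_1(T)m_2(T).
\]
It also gives $m_1-u_2(T)-u_3(T)=m_1(T)\le a_2-u_2(T)$.  Hence
$T\ge u_3(T)\ge m_1-a_2$, and in the same way $T\ge m_2-a_1$.

Let $s$ be the first time at which $x_1(s)x_2(s)\le L$.  Such a time
exists, since the inequality holds at time $T$.  Put $d=T-s$.  From
time $s$ on, the index $3$ is eligible.  By our rule of choice, each
of the last $d$ steps therefore lowers $p_t$ by at least $L$, and so
\begin{equation}
\label{gain}
  p_s\ge dL+m_1(T)m_2(T).
\end{equation}
Since $p_s<x_1(s)x_2(s)x_3(s)\le Lx_3(s)$, we get $d<x_3(s)$.  The
integers
\[
  A=m_1(s)-d>x_2(s),\qquad B=m_2(s)-d>x_1(s)
\]
are therefore positive.  With $v=u(T)-u(s)$, we have
\[
  m_1(T)=A+v_1,\qquad m_2(T)=B+v_2,\qquad m_3(T)=m_3(s)-v_1-v_2.
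\]
Consequently
\begin{equation}
\label{Lbound}
  m_1(T)m_2(T)\ge AB+v_1+v_2,\qquad L\ge AB+m_3(s).
\end{equation}

In particular, $L\ge x_1(s)x_2(s)+x_1(s)+x_2(s)$.  If $s>0$, the
right-hand side is at least $x_1(s-1)x_2(s-1)$, contradicting the
choice of $s$.  Thus $s=0$ and $T=d<x_3$.  Now \eqref{gain} and
\eqref{Lbound} give $p\ge T(AB+m_3)+AB=f_3(T)$.
\end{proof}

\subsection{The Main Theorem}
\label{mainsec}

\begin{theorem}
\label{main}
Let $a\ge b\ge c\ge1$, $e=abc+ab+ac+bc$ and $1\le q\le b+c$.  Define
$\alpha(q)$ and $\gamma(q)$ by \eqref{alphadef} and \eqref{gammadef}.
For the Segre embedding of $\P^a\times\P^b\times\P^c$ in
characteristic $0$, the following hold.
\begin{enumerate}
\item If $\alpha(q)\le p\le e-\gamma(q)$, then $K_{p,q}\ne0$.
\item If $K_{p,q}\ne0$ and $p<\alpha(q)$, then $b<q<2c$ and
$p\ge q^3/8$.
\item If $K_{p,q}\ne0$ and $p>e-\gamma(q)$, then $q<c$ and
\[
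  e-p\ge(a-\tfrac q2)(b-\tfrac q2)(c-\tfrac q2).
\]
\item If $b\ge2c$, then $K_{p,q}\ne0$ if and only if
$\alpha(q)\le p\le e-\gamma(q)$.
\end{enumerate}
The window for $p$ left by {\rm(2)} has length at most $\frac78q^2$,
and the one left by {\rm(3)} has length at most $\frac76(ab+ac+bc)$.
Both lengths are less than $4e/c$.
\end{theorem}

\begin{proof}
Part (1) is Lemma~\ref{middle}.  By \eqref{kdual}, parts (2) and (3)
are the cases $m=\qb$ and $m=\qb^\vee$ of the following claim: if $m$
is ordered, $H_p(m)\ne0$ and $p<P(m)$, then
\[
  i_0>0,\qquad x_3<c,\qquad p\ge x_1x_2x_3.
\]

The first two inequalities follow from Lemma~\ref{easybound}.  As
$i_0$ is admissible, we then have $x_1\ge x_2\ge x_3\ge i_0>0$.
Suppose that $p<x_1x_2x_3$.  Take $l$ and $T$ as in
Lemma~\ref{descent}, and put $D=x_l-T>0$.  The lower bounds on $T$ say
that $D\le a_j-x_j$ and $D\le a_k-x_k$.  So \eqref{ordering} gives
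$D\le b-x_2$.  The number $i=x_3-D$ is an integer, because
$x_l-x_3=m_3-m_l$.  It satisfies
\[
  i_0=x_2+x_3-b\ \le\ i\ <\ x_3\ <\ c,
\]
so it is admissible.  If $l=3$, then $f_l(T)=f(i)$.  Otherwise let
$\{l,l'\}=\{1,2\}$.  From
\[
  f_l(T)=(x_l-D+1)(x_j+D)(x_k+D)+(x_l-D)(x_j+x_k)
\]
and the same formula for $f_3(i)$, we compute
\[
  f_l(T)-f(i)=2D(x_l-x_3)(x_{l'}+D)\ge0.
\]
In either case $p\ge f(i)\ge P(m)$, a contradiction.  This proves the
claim.

For (4), assume $b\ge2c$.  The exception in (2) cannot occur, so it
remains to treat the right end of a row with $q<c$.  Take
$m=\qb^\vee$, so that $i_0=c-q$.  For $i=i_0+D$ with $0\le D\le q$, we
have $f(i)=(i+1)(a-D)(b-D)+i(a+b-q)$, and hence
\[
  f(i)-f(i_0)=D\big(ab-i(a+b)+(i+1)D-q\big).
\]
Since $ab\ge2ac\ge c(a+b)$, the second factor is at least
$(q-D)(a+b-1)\ge0$.  Lemma~\ref{easybound} now shows that
$K_{p,q}\ne0$ implies $e-p\ge f(i_0)\ge\gamma(q)$.

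Finally we bound the windows.  Assume $i_0>0$ and $x_3<c$, so that
$\lfloor x_3\rfloor$ is admissible, and let
$\sigma=x_1x_2+x_1x_3+x_2x_3$.  If $x_3$ is an integer, then
$f(x_3)=x_1x_2x_3+\sigma$.  Otherwise
\[
  f(x_3-\tfrac12)=x_1x_2x_3+\tfrac12\sigma+x_3(x_1+x_2)
  +\tfrac14\big(x_3+\tfrac12-x_1-x_2\big).
\]
Here $x_3(x_1+x_2)\le\frac23\sigma$, and the last term is at most $0$.
Thus $P(m)-x_1x_2x_3\le\frac76\sigma$ in both cases, which gives the
stated lengths.  They are less than $4e/c$ because $q<2c$, $e>abc\ge
c^3$ and $ab+ac+bc\le3ab$.
\end{proof}

\begin{corollary}
\label{cube}
Let $X=(\P^a)^3$ and $1\le q\le2a$, and let $\varphi$ be as in
\eqref{phidef}.  The first and last nonzero entries of row $q$ are at
\[
  p=a^3\varphi(q/a)+O(a^2)\qquad\text{and}\qquad
  p=a^3\big(1-\varphi(2-q/a)\big)+O(a^2).
\]
All entries between them are nonzero, except possibly within $O(a^2)$
of one end.  The implied constants are absolute.  If
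$a\le q\le(\sqrt5-1)a-4$, then the first nonzero entry is exactly at
\[
  p=(q-a+1)a^2+(q-a)q.
\]
\end{corollary}

\begin{proof}
Here $\gamma(q)=\alpha(2a-q)$, with $\alpha(0)=0$.  For $q\le a$ we
have $\alpha(q)=q^2$.  Let $q=xa$ with $1\le x\le2$.  By
\eqref{fdiff}, $f(i)=q^2+i(q-i)(q-i-1)$.  Hence, up to $O(a^2)$,
$\alpha(q)$ is $a^3$ times the minimum of $y(x-y)^2$ over
$x-1\le y\le x/2$.  This function is log-concave, so the minimum is
$\min\{x-1,x^3/8\}$.  It equals $\varphi(x)$, because
\begin{equation}
\label{golden}
  \tfrac18x^3-(x-1)=\tfrac18(2-x)(\sqrt5-1-x)(x+\sqrt5+1).
\end{equation}
The asymptotic assertions now follow from Theorem~\ref{main}.

The last assertion is clear for $q=a$.  If $a<q\le(\sqrt5-1)a-4$, then
\eqref{golden} gives
\[
  \tfrac18q^3-(q-a)a^2>\tfrac32a^2>a^2+(q-a)q.
\]
Therefore $f(q-a)<q^3/8<f(\lfloor q/2\rfloor)$.  Since $f(i)-q^2$ is
log-concave on the admissible range, $\alpha(q)=f(q-a)$, and the
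window in Theorem~\ref{main}(2) is empty.
\end{proof}

\begin{remark}
\label{compare}
For $(\P^a)^3$ and $q=a+k$, the lower bound in Lemma~\ref{easybound}
is at most $f(a)=q^2+ak(k-1)$.  When $k$ is about $\sqrt a$, this is
about $2a^2$, whereas the row begins at about $a^{5/2}$.  The first
page of the spectral sequence thus misses even the order of magnitude.
At the other end of the table, Corollary~\ref{cube} shows that row $q$
ends at $(\frac32+o(1))qa^2$ when $q\to\infty$ and $q/a\to0$.
\end{remark}

\begin{remark}
We expect that the windows in Theorem~\ref{main} contain no nonzero
entry in any format, but we have not proved this.  The descent also
does not extend as it stands to four or more factors.  In the
four-factor analogue of \eqref{threeid}, the products $\pi_j\pi_k$
appear with a positive sign and cannot be discarded.
\end{remark}

\end{document}
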